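\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Spec}{\operatorname{Spec}}
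\newcommand{\covol}{\operatorname{covol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}

\numberwithin{equation}{section}
\begin{document}

\title[The Lindel\"of hypothesis on average for orders]{Singularities of integer polynomials and the Lindel\"of hypothesis on average for orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeta functions of the orders $\Z[x]/(P)$ encode the elliptic terms of the trace formula for $\GL_n$. In degree two they obey the Lindel\"of bound as soon as the Dedekind zeta functions do. In every higher degree the bound is false, because the Euler factors at the singular primes can be as large as a power of the height.

We prove that, in every degree, these factors are harmless on average over polynomials of bounded height. The proof rests on a count of polynomials with a given large index, which can save the square root of the size of the family. It is obtained by treating polynomials as curves on an arithmetic surface and applying a Clifford inequality on their partial normalizations. Assuming the Lindel\"of hypothesis for number fields, we deduce the Lindel\"of bound in the mean for monogenic orders of degree $n$, and show that their zeta functions have mean value $\zeta(s)\zeta(2s)\cdots\zeta(ns)$ on $\Re s>\frac12$.
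\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $P\in\Z[x]$ be monic and irreducible of degree $n$, let $R_P=\Z[x]/(P)$, and let $K_P$ be its field of fractions. This paper is about the size of
\[
\zeta_P(s)=\sum_{0\ne I\subset R_P}[R_P:I]^{-s},
\]
where the sum runs over all non-zero ideals, invertible or not. When $n=2$, the quotient $\zeta_P/\zeta$ is the $L$-series of Zagier \cite{Zagier}, which appears when the kernel of the trace formula is integrated against an Eisenstein series \cite{JZ}. Its behavior in the critical strip is an input to the prime geodesic theorem \cite{SY} and to the analysis of the elliptic terms in the ``beyond endoscopy'' program \cite{Altug}. The extension of the latter analysis to $\GL_n$ is among the problems posed by Arthur \cite{Arthur}. By the work of Yun \cite{Yun}, the functions $\zeta_P$ are the ones that encode the relevant orbital integrals.

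One has a factorization
\[
\zeta_P(s)=\zeta_{K_P}(s)\,J_P(s),
\]
where $J_P$ is a Dirichlet polynomial, built from the primes that divide the index $\ind(P)=[\OO_{K_P}:R_P]$. In degree two, $J_P(s)\ll\ind(P)^\eps$ on the critical line, so this factor can be ignored in estimates. From degree three on, it cannot (Proposition \ref{failure}). Since $J_P$ is a finite product, no hypothesis on the $L$-functions of number fields has any bearing on it. The natural question is then whether the Lindel\"of bound survives on average over $P$. I do not know of a place where this is stated as a conjecture. The purpose of this paper is to answer it, in all degrees.

\subsection{The Lindel\"of bound for orders}

For $H\ge2$, let $\PP(H)$ be the set of irreducible polynomials
\[
P=x^n+c_1x^{n-1}+\dots+c_n\in\Z[x],\qquad |c_k|\le H^k,
\]
and put $N=H^{n(n+1)/2}$, so that $\#\PP(H)\asymp N$. The main result is unconditional.

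\begin{theorem}\label{main}
Let $n\ge3$ and $\kappa=\frac{n+1}{n-1}$. For every $\eps>0$,
\[
\sum_{P\in\PP(H)}\ \sup_{\Re s\ge\frac12}|J_P(s)|^{\kappa}\ \ll_{n,\eps}\ N^{1+\eps}.
\]
\end{theorem}

To pass from $J_P$ to $\zeta_P$ we need the Lindel\"of hypothesis for number fields $K$ of degree $n$:
\begin{equation}\label{LH}
\zeta_K(\tfrac12+it)\ll_{n,\eps}\big(|\Disc K|\,(1+|t|)\big)^\eps .
\end{equation}
It follows from the Riemann hypothesis for Dedekind zeta functions, of which proofs have recently been posted; see \cite{ERH1,ERH2}. I have not verified them, and I keep \eqref{LH} as an explicit assumption. It is used only in the next theorem.

\begin{theorem}\label{mean}
Let $n\ge3$, and assume \eqref{LH}.
\begin{enumerate}
\item For all $t\in\RR$,
\[
\frac1{\#\PP(H)}\sum_{P\in\PP(H)}|\zeta_P(\tfrac12+it)|\ll_{n,\eps}\big(H(1+|t|)\big)^\eps.
\]
\item For every $s\neq1$ with $\Re s>\frac12$ there is a $c>0$ such that
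\[
\frac1{\#\PP(H)}\sum_{P\in\PP(H)}\zeta_P(s)=\zeta(s)\zeta(2s)\cdots\zeta(ns)+O_{n,s}(H^{-c}).
\]
\end{enumerate}
\end{theorem}

For $n=3$, Theorem \ref{main} is a bound in mean square. For $n\ge4$ the exponent $\kappa$ is smaller than $2$, and I do not prove a mean square bound.

\subsection{Polynomials of large index}

The convexity bound on the critical line is $J_P(s)\ll\ind(P)^{\frac12+\eps}$, and the index can be as large as $H^{n(n-1)/2}$. To compensate, one has to show that the offending polynomials are rare by a power of $H$ whose exponent is \emph{quadratic} in $n$.

Polynomials of large index have been counted by Bhargava, Shankar and Wang \cite{BSW1,BSW2}, and by Anderson et al.\ \cite{AGH}. Their estimates cover all large indices at once, and save a power of $H$ that is bounded independently of $n$. We fix the index instead, and save much more. Write $f\,\|\,m$ if $f$ divides $m$ and is prime to $m/f$.

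\begin{theorem}\label{index}
For $n\ge2$ and every $f\ge1$,
\[
\#\{P\in\PP(H):\ f\,\|\ind(P)\}\ll_{n,\eps}N^\eps\Big(\frac Nf+f\Big).
\]
\end{theorem}

Thus we save a factor $f$ all the way to $f=H^{n(n+1)/4}$, although no coefficient of $P$ exceeds $H^n$. The exponent of $f$ in this saving is the best one that is valid for all $n$ (Remark \ref{sharp}). On the other hand, the theorem is not strong enough to be summed over all large $f$, so it does not supersede the estimates just quoted. It is suited to our problem because $J_P$ is large only when the index is highly divisible by some primes, and there are few such indices.

\subsection{The method}

We regard $P$ as a curve on the surface $\Spec\Z[x]$. Its index is a product over its singular points, including the infinitely near ones. Two polynomials with a common cluster of singular points differ by a small element of an ideal in a partial normalization of $R_P$. We count such elements by a Riemann--Roch formula and a Clifford inequality. The square root gained from the latter is exactly enough to pay for the number of possible positions of the cluster.

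The model for this is the classical way of bounding the dimension of a family of singular plane curves through its characteristic series, which goes back to Severi; see \cite{Zariski,AC}. The dictionary between linear series and lattice points is that of van der Geer and Schoof \cite{GS}. An arithmetic Clifford theorem for maximal orders is due to Groenewegen \cite{Groenewegen}, and Section \ref{sec:lattice} adapts it to singular orders and to polynomials whose roots may be close together. Section \ref{sec:clusters} contains the count of polynomials. In Section \ref{sec:local} we estimate the local factors of $J_P$ and prove Theorem \ref{main}, and in Section \ref{sec:mean} we deduce Theorem \ref{mean}.

\subsection{Notation}

Implied constants depend only on $n$ and $\eps$, unless stated otherwise, and the value of $\eps$ may change from line to line. We write $\tau(m)$ for the number of divisors of $m$, and $\rad(m)$ for the product of its prime divisors.

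The roots of a monic polynomial with $|c_k|\le H^k$ have absolute value at most $2H$. Therefore
\begin{equation}\label{indbound}
\ind(P)\le|\Disc P|^{\frac12}\ll H^{n(n-1)/2}=N^{1/\kappa}\qquad(P\in\PP(H)).
\end{equation}
The same bound on the roots shows that $O(NH^{-k(n-k)})$ of these polynomials have a factor of degree $k$. Hence the reducible ones form a proportion $O(H^{-1})$.

\section{Lattice points in the ideals of an order}\label{sec:lattice}

The only statement of this section that is needed later, apart from the duality set up in \S\ref{ss:duality}, is Proposition \ref{clifford}. We fix $P\in\PP(H)$, write $R=R_P$ and $K=K_P$, and let $\gamma\in R$ be the image of $x$. All estimates are uniform in $P$.

\subsection{Duality and the Riemann--Roch formula}\label{ss:duality}

For $\alpha,\beta\in K\otimes\RR$, let $\langle\alpha,\beta\rangle$ be the coefficient of $\gamma^{n-1}$ when $\alpha\beta$ is written in the basis $1,\gamma,\dots,\gamma^{n-1}$. We write $L^*$ for the dual of a lattice $L$ under this pairing. Since $\langle\gamma^i,\gamma^j\rangle$ is $0$ for $i+j<n-1$ and $1$ for $i+j=n-1$, we have $R^*=R$. We normalize the measure so that $R$ has covolume one. If $R'\supset R$ is an order, then
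\begin{equation}\label{conductor}
R'^*=\{\alpha\in K:\ \alpha R'\subset R\},\qquad [R:R'^*]=[R':R].
\end{equation}

Put $y=\gamma/H$, and define a norm on $K\otimes\RR$ by
\[
\Big\|\sum_{j=0}^{n-1}a_jy^j\Big\|=\max_j|a_j|.
\]
The element $y$ is a root of a monic real polynomial of degree $n$ whose coefficients are at most $1$ in absolute value. Consequently
\[
\|\alpha\beta\|\ll\|\alpha\|\,\|\beta\|,\qquad |\sigma(\alpha)|\ll\|\alpha\|\quad\text{for every }\sigma:K\to\mathbb C.
\]
For a lattice $L$ and $T>0$, set $L(T)=\{\alpha\in L:\|\alpha\|\le T\}$.

\begin{lemma}\label{RR}
We have
\[
\#L(T)\asymp\frac{T^nH^{-n(n-1)/2}}{\covol L}\cdot\#L^*(H^{n-1}/T).
\]
Moreover, $\#L(cT)\asymp_c\#L(T)$ for every $c>0$.
\end{lemma}

\begin{proof}
The matrix $\big(H^{n-1}\langle y^i,y^j\rangle\big)$ has bounded entries and determinant $\pm1$. Hence the polar body of the ball of radius $T$ is comparable to the ball of radius $H^{n-1}/T$. The ball of radius $T$ has volume $(2T)^nH^{-n(n-1)/2}$.

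Let $\lambda_1,\dots,\lambda_n$ be the successive minima of $L$ with respect to that ball. We use three standard facts from the geometry of numbers, see \cite{Cassels}:
\begin{itemize}
\item $\#L(T)\asymp\prod_i\max(1,\lambda_i^{-1})$;
\item $\prod_i\lambda_i^{-1}$ is comparable to the volume of the ball divided by $\covol L$;
\item the minima of $L^*$ with respect to the polar body are comparable to $\lambda_n^{-1},\dots,\lambda_1^{-1}$.
\end{itemize}
Both claims follow, since $\max(1,\lambda^{-1})=\lambda^{-1}\max(1,\lambda)$.
\end{proof}

\subsection{A Clifford inequality}

The geometric proof of Clifford's theorem uses the fact that a divisor splits into two effective ones in only finitely many ways. Its substitute here is the divisor bound.

\begin{lemma}\label{divisors}
Fix $A\ge1$. If $\pi\in\OO_K$ is non-zero and $|N_{K/\Q}\,\pi|\le H^A$, then $\pi$ has $O_A(H^\eps)$ divisors $\alpha\in\OO_K$ all of whose conjugates are at most $H^A$ in absolute value.
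\end{lemma}

\begin{proof}
There are at most $\tau(|N_{K/\Q}\,\pi|)^n$ choices for the ideal $\alpha\OO_K$. As $|N_{K/\Q}\,\alpha|\ge1$, the vector $(\log|\sigma\alpha|)_\sigma$ lies in one of $O_A((\log H)^n)$ unit cubes. Two generators of the same ideal that lie in the same cube differ by a unit whose conjugates have absolute value at most $e$. There are $O(1)$ algebraic integers of degree at most $n$ with this property.
\end{proof}

\begin{proposition}\label{clifford}
Let $R'\supset R$ be an order with $[R':R]=F$, and let $\mathfrak a\subset R'$ be an invertible ideal of index $M$. Then the lattice $L=\mathfrak aR'^*$ satisfies
\[
\#L(2H^n)\ll1+\frac{N^{1+\eps}}{F\sqrt M}.
\]
\end{proposition}

\begin{proof}
The lattice $L$ is contained in $R$, has covolume $FM$, and has dual $\mathfrak a^{-1}$. Put $\mathcal A=L(2H^n)$ and $\mathcal B=L^*(H^{-1})$. By Lemma \ref{RR},
\begin{equation}\label{AB}
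\#\mathcal A\asymp\frac N{FM}\,\#\mathcal B .
\end{equation}
If either set is $\{0\}$, we are done. Assume that neither is. A non-zero element of $\mathcal A$ lies in $\mathfrak a$, so $M$ is at most the absolute value of its norm. Hence $M\ll H^{n^2}$.

Multiplication maps $\mathcal A\times\mathcal B$ into $R'^*(cH^{n-1})$, for a constant $c$. The elements of $R'(1)$ are algebraic integers with bounded conjugates, so there are $O(1)$ of them. Lemma \ref{RR} therefore gives
\[
\#R'^*(cH^{n-1})\ll\frac{H^{n(n-1)/2}}F\le\frac NF .
\]

Suppose that $\alpha\beta=\pi\ne0$, with $\alpha\in\mathcal A$ and $\beta\in\mathcal B$. Since $M\in\mathfrak a$, we have $M\beta\in R'$, so $\alpha$ divides $M\pi$ in $\OO_K$. By Lemma \ref{divisors}, a given $\pi$ arises from $O(N^\eps)$ pairs. Thus
\[
\#\mathcal A\cdot\#\mathcal B\ll N^{1+\eps}/F .
\]
Multiplying this by \eqref{AB}, we get $(\#\mathcal A)^2\ll N^{2+\eps}/(F^2M)$.
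\end{proof}

\section{Clusters on the arithmetic plane}\label{sec:clusters}

\subsection{Infinitely near points}

The scheme $S=\Spec\Z[x]$ is regular of dimension two. By a \emph{point} we mean a closed point of $S$, or a point infinitely near to one. The \emph{children} of a point $w$ are the closed points of the exceptional line of the blow-up at $w$. In this way the points form a forest, whose roots are the closed points of $S$.

Each point $w$ has a regular local ring $(A_w,\m_w)$ of dimension two, with a finite residue field of order $q_w$. For an irreducible monic $P$, we write $\mu_w(P)$ for the multiplicity at $w$ of the strict transform of the curve $\Spec R_P$. The strict transform under any finite sequence of blow-ups is the spectrum of an order of $K_P$ containing $R_P$.

The following lemma is classical (cf.\ \cite{Northcott}). I include the proof, since there is no base field here.

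\begin{lemma}\label{blowup}
Let $(A,\m)$ be the local ring of a point, with residue field of order $q$. Let $B=A/(h)$ be the local ring of an integral curve of multiplicity $\mu\ge1$, and let $\Spec B'$ be its strict transform under the blow-up of $\m$. Then $\m B'$ is invertible, and
\[
[B':\m B']=q^\mu,\qquad \m^{\mu-1}B'=\m^{\mu-1}B,\qquad [B':B]=q^{\mu(\mu-1)/2}.
\]
\end{lemma}

\begin{proof}
The blow-up $X$ is a hypersurface of degree one in $\mathbb P^1_A$, and $\OO_X(1)=\m\OO_X$. It follows that $H^0(X,\OO(j))=\m^j$ for $j\ge0$, and that $H^1(X,\OO(j))=0$ for $j\ge-1$. The exact sequence
\[
0\to\OO_X(j-\mu)\xrightarrow{\ h\ }\OO_X(j)\to\OO_{\Spec B'}(j)\to0
\]
then gives $\m^jB'=\m^jB$ for $j\ge\mu-1$. For $j\le\mu$, the ring $B/\m^jB=A/\m^j$ has order $q^{j(j+1)/2}$. Hence $[\m^{\mu-1}B':\m^\mu B']=q^\mu$, and this equals $[B':\m B']$ because $\m B'$ is invertible. Finally, $\m^{\mu-1}B'$ has index $q^{\mu(\mu-1)}$ in $B'$ and index $q^{\mu(\mu-1)/2}$ in $B$.
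\end{proof}

Recall that the intersection number of two curves at a point is at least the product of their multiplicities. Applying this to the strict transform and the exceptional line, we obtain from the first formula of the lemma that
\begin{equation}\label{proximity}
\sum_{w'\text{ child of }w}\frac{\log q_{w'}}{\log q_w}\,\mu_{w'}(P)\le\mu_w(P).
\end{equation}

\begin{definition}
A \emph{cluster} $\KK$ is a finite set of points, containing all ancestors of its members, together with integers $m_w\ge2$ for $w\in\KK$. We say that $P$ \emph{has} the cluster $\KK$ if $\mu_w(P)=m_w$ for all $w\in\KK$. We set
\[
F(\KK)=\prod_{w\in\KK}q_w^{m_w(m_w-1)/2},\qquad C(\KK)=\prod_{w\in\KK}q_w .
\]
\end{definition}

Clearly $C(\KK)\le F(\KK)$. By Lemma \ref{blowup}, blowing up a singular point strictly enlarges the order, so after finitely many steps we reach $\OO_{K_P}$. The points with $\mu_w(P)\ge2$ therefore form a cluster $\KK_P$, the \emph{singular cluster} of $P$, and
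\begin{equation}\label{noether}
F(\KK_P)=\ind(P).
\end{equation}

\subsection{Polynomials with a given cluster}

\begin{proposition}\label{onecluster}
The number of $P\in\PP(H)$ that have a given cluster $\KK$ is
\[
\ll1+\frac{N^{1+\eps}}{F(\KK)\,C(\KK)}.
\]
\end{proposition}

\begin{proof}
Fix one such $P$, and use the notation of Section \ref{sec:lattice}. Blow up the points $w_1,\dots,w_r$ of $\KK$ one at a time, ancestors first. The strict transforms of $\Spec R$ correspond to orders
\[
R=R_0\subset R_1\subset\dots\subset R_r=R',
\]
and $[R':R]=F:=F(\KK)$. The ideal $\mathfrak e_w=\m_wR'$ is invertible. Its index is $q_w^{m_w}$, because the index of an invertible ideal does not change when the ideal is extended to a larger order.

By Lemma \ref{blowup} we have $\m_{w_i}^{m_{w_i}-1}R_i\subset R_{i-1}$ for each $i$. Hence the $R'$-ideal $\prod_w\mathfrak e_w^{m_w-1}$ is contained in $R$, and so in $R'^*$. Its index in $R'$ is $F^2$, and by \eqref{conductor} the same holds for $R'^*$. The two ideals are therefore equal. Setting $\mathfrak a=\prod_w\mathfrak e_w$, we get
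\[
\prod_w\mathfrak e_w^{m_w}=\mathfrak aR'^*,\qquad [R':\mathfrak a]=\prod_wq_w^{m_w}\ge C(\KK)^2 .
\]

Now let $P_1\in\PP(H)$ be any polynomial that has $\KK$. On the blown-up surface, the function $P_1$ is a section of the ideal sheaf generated by $\prod_w\m_w^{m_w}$. Restricting it to $\Spec R'$, we find that
\[
(P_1-P)(\gamma)=P_1(\gamma)\in\mathfrak aR'^* .
\]
This element has norm $\|(P_1-P)(\gamma)\|\le2H^n$. It determines $P_1$, since $P_1-P$ has degree less than $n$. The claim now follows from Proposition \ref{clifford}.
\end{proof}

\subsection{The number of clusters}

For a point $w$ of residue characteristic $p$, write $q_w=p^{d_w}$, and let $v_w\ge1$ be the order of vanishing of $p$ in $A_w$. The \emph{shape} of a cluster is its isomorphism class as a rooted forest in which each $w$ carries the label $(p,d_w,m_w,v_w)$. The numbers $F$ and $C$ depend only on the shape. We consider only the shapes of clusters that some irreducible monic polynomial of degree $n$ has.

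\begin{lemma}\label{shapes}
There are at most $C$ clusters of a given shape, where $C$ is the invariant attached to that shape. The number of shapes with a given value of $F$ is $O(F^\eps)$.
\end{lemma}

\begin{proof}
At every point $w$ one has $p=u\,a^ib^j$, where $u$ is a unit, $(a,b)$ is a regular system of parameters, and $i+j=v_w$. Indeed, this is true at the closed points of $S$, and it is preserved by blowing up. A child $w'$ of $w$ has $v_{w'}\ge v_w$. The inequality is strict exactly when $w'$ lies on the strict transform of the divisor $a^ib^j=0$. There are one or two such children, and they are rational points of the exceptional line.

It follows that $w$ has at most $q'$ children with residue field of a given order $q'$ and a given value of $v_{w'}$. If $v_{w'}>v_w$, there are at most $2\le q'$ of them. If $v_{w'}=v_w$, they lie on an affine line over the residue field of $w$. Likewise, $S$ has at most $q'$ closed points with residue field of order $q'$. Choosing the points of a cluster one after the other proves the first claim.

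For the second, fix a prime $p$ with $p^\delta\,\|\,F$ and $\delta\ge1$. Let $\mathcal L$ be the set of leaves of the cluster that lie over $p$. After blowing up their ancestors, they become maximal ideals of an order $R''$. Intersecting $\Spec R''$ with the divisor of $p$ gives
\[
p^n=[R'':pR'']\ge\prod_{w\in\mathcal L}q_w^{m_wv_w},\qquad\text{that is,}\qquad\sum_{w\in\mathcal L}d_wm_wv_w\le n.
\]
The same argument gives $d_wm_wv_w\le n$ for any single point of the cluster.

So the part of the forest over $p$ is a union of at most $n$ chains, each of length at most $\delta$. Along a chain, each of $d_w$, $m_w$, $v_w$ is monotone with values in $\{1,\dots,n\}$; for $m_w$, this is \eqref{proximity}. The labelled forest is determined by the lengths of the chains, the places where the labels pass each value, and the places where the chains separate. This leaves $(\delta+1)^{O(1)}$ possibilities. The total number of shapes is thus at most $\tau(F)^{O(1)}$.
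\end{proof}

Multiplying the first bound of the lemma by that of Proposition \ref{onecluster}, we obtain the estimate on which everything else depends.

\begin{corollary}\label{oneshape}
The number of $P\in\PP(H)$ that have some cluster of a given shape, with invariants $F$ and $C$, is
\[
\ll C+N^{1+\eps}/F .
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{index}]
By \eqref{indbound} we may assume that $f\ll N$. If $f\,\|\ind(P)$, then by \eqref{noether} the part of $\KK_P$ over the primes dividing $f$ is a cluster with $F=f$ and $C\le f$. Now sum Corollary \ref{oneshape} over the $O(f^\eps)$ possible shapes.
\end{proof}

\begin{remark}\label{sharp}
Take a prime $p\asymp H^{1/2}$, and let $P(x)=p^nP_0(x/p)$ with $P_0\in\PP(H/p)$. For all but a proportion $O(1/p)$ of the $P_0$ we have $p\nmid\Disc P_0$, and then $f=p^{n(n-1)/2}$ satisfies $f\,\|\ind(P)$. This produces $\gg Nf^{-\kappa}$ polynomials. As $\kappa\to1$ with $n$, the saving $f$ in Theorem \ref{index} cannot be replaced by $f^\theta$ for any fixed $\theta>1$ and all $n$.
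\end{remark}

\subsection{Points of multiplicity at least three}

For a closed point $z$ of $\Spec R_P$, let $R_z$ be the completed local ring, $\OO_z$ its normalization, and $f_z=[\OO_z:R_z]$. Thus $f_z$ is the value of $F$ on the tree of $\KK_P$ with root $z$. Define
\[
\ind_3(P)=\prod_{z:\ \mu_z(P)\ge3}f_z .
\]
The term $f$ in Theorem \ref{index} is too large for our purposes when $f$ is near the top of its range. For $\ind_3$ we can avoid it, by using only a part of the singular cluster.

\begin{proposition}\label{triple}
For $n\ge3$ and every $f\ge1$,
\[
\#\{P\in\PP(H):\ \ind_3(P)=f\}\ll N^{1+\eps}f^{-\kappa/2}.
\]
\end{proposition}

\begin{proof}
Let $z$ be a closed point with $\mu_z(P)\ge3$. Since $\kappa\le2$, there is a cluster $\KK_z\subset\KK_P$ with root $z$ that is minimal subject to $F(\KK_z)\ge f_z^{\kappa/2}$. I claim that
\[
C(\KK_z)\le f_z^{\kappa/2}.
\]
If $\KK_z=\{z\}$, this is clear, because $f_z\ge q_z^3$ and $\kappa>1$.

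Otherwise, remove a leaf $w\neq z$ to get a cluster $\KK'$, so that $F(\KK')<f_z^{\kappa/2}$. Let $u$ be the last proper ancestor of $w$ with $m_u\ge3$. By \eqref{proximity}, a singular child of a double point has the same residue field as that point. Applying \eqref{proximity} at $u$ as well, we get $q_w\le q_u^{m_u/2}$. Since $m_u/2\le m_u(m_u-1)/2-1$, it follows that $q_w\le F(\KK')/C(\KK')$. Hence $C(\KK_z)=q_wC(\KK')\le F(\KK')$, which proves the claim.

The union of the $\KK_z$ is a cluster with $F\mid f$ and $C\le f^{\kappa/2}\le F$. There are $O(f^\eps)$ shapes of this kind. We may assume that $f^\kappa\ll N$, by \eqref{indbound}. Corollary \ref{oneshape} then bounds the count by
\[
N^\eps\big(f^{\kappa/2}+Nf^{-\kappa/2}\big)\ll N^{1+\eps}f^{-\kappa/2}.\qedhere
\]
\end{proof}

\section{The Euler factors at singular points}\label{sec:local}

The goal of this section is the following pointwise bound, from which Theorem \ref{main} will follow at once.

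\begin{proposition}\label{pointwise}
For every irreducible monic $P$ of degree $n$,
\[
\sup_{\Re s\ge\frac12}|J_P(s)|\ll\ind(P)^\eps\,\frac{\ind_3(P)^{\frac12}}{\rad(\ind_3(P))}.
\]
\end{proposition}

\subsection{The functional equation}

We have $J_P=\prod_zJ_z$, where $z$ runs over the singular closed points of $\Spec R_P$ and $J_z=\zeta_{R_z}/\zeta_{\OO_z}$. Fix $z$, write $q=q_z$ and $f_z=q^\delta$, and let $a_\ell$ be the number of ideals of index $q^\ell$ in $R_z$.

The ring $R_z$ is Gorenstein. By a theorem of Galkin \cite{Galkin} and Yun \cite[\S2]{Yun}, the function $J_z$ is a polynomial of degree $2\delta$ in $q^{-s}$, and $q^{\delta s}J_z(s)$ is invariant under $s\mapsto1-s$. In other words,
\[
J_z(s)=\sum_{\ell=0}^{2\delta}b_\ell\,q^{-\ell s},\qquad b_{2\delta-\ell}=q^{\delta-\ell}b_\ell .
\]
The reciprocal of $\zeta_{\OO_z}$ is a product of at most $n$ factors of the form $1-q^{-es}$. Therefore
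\begin{equation}\label{half}
\sup_{\Re s\ge\frac12}|J_z(s)|\le2\sum_{\ell\le\delta}|b_\ell|\,q^{-\ell/2}\le2^{n+1}(\delta+1)\max_{\ell\le\delta}\ a_\ell\,q^{-\ell/2}.
\end{equation}

\subsection{Counting ideals}

The first estimate is a form of the count of ideals in a regular local ring of dimension two, due to Lustig \cite{Lustig}.

\begin{lemma}\label{general}
For $\ell\ge1$ we have $a_\ell\le(\ell+1)^nq^{\ell-1}$.
\end{lemma}

\begin{proof}
Let $A$ be the completion of $\Z[x]$ at $z=(p,g)$. Then $A/pA$ is a discrete valuation ring with uniformizer $g$. For an ideal $I\subset A$ of index $q^\ell$, put $I_j=\{a\in A:p^ja\in I\}$, and let $(g^{e_j})$ be the image of $I_j$ in $A/pA$. Then $e_0\ge e_1\ge\cdots$. Multiplication by $p$ gives exact sequences
\[
0\to A/I_{j+1}\to A/I_j\to A/(p,g^{e_j})\to0,
\]
so $[I_{j+1}:I_j]=q^{e_j}$ and $\sum_je_j=\ell$.

The ideal $I_j$ is generated by $pI_{j+1}$ and one element $g^{e_j}+pa$, in which $a$ matters only modulo $I_{j+1}$. This element lies in $I_{j+1}$, and that condition determines $a$ modulo $I_{j+2}$. So, given $I_{j+1}$ and $e_j$, there are at most $q^{e_{j+1}}$ choices for $I_j$. Hence at most $q^{\ell-e_0}\le q^{\ell-1}$ ideals give rise to the same sequence $(e_j)$.

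If $P\in I$, then $e_0\le n$. There are at most $(\ell+1)^n$ partitions of $\ell$ into parts of size at most $n$.
\end{proof}

At double points one can do better, using the structure of their ideals that was found by Bass \cite{Bass}.

\begin{lemma}\label{double}
If $\mu_z(P)=2$, then $a_\ell\le2(\ell+1)^2q^{\ell/2}$.
\end{lemma}

\begin{proof}
Let $R_z=B_0\subset B_1\subset\dots\subset B_\delta=\OO_z$ be the successive blow-ups. By \eqref{proximity} and Lemma \ref{blowup}, for $j<\delta$ the ring $B_j$ is the local ring of a plane curve, of multiplicity two and with residue field $\FF_q$. Its maximal ideal has the form $\m_j=t_jB_{j+1}$, and has index $q^2$ in $B_{j+1}$. Let $a_\ell^{(j)}$ be the number of ideals of index $q^\ell$ in $B_j$, and $\pi_\ell^{(j)}$ the number of principal ones. The ring $B_\delta$ has at most two maximal ideals, so $a^{(\delta)}_\ell=\pi^{(\delta)}_\ell\le\ell+1$.

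Let $j<\delta$ and $\ell\ge1$. The map $\alpha B_j\mapsto\alpha t_j^{-1}B_{j+1}$ shows that
\[
\pi^{(j)}_\ell\le[B_{j+1}^\times:B_j^\times]\ \pi^{(j+1)}_{\ell-2}.
\]
The index of the unit groups is $\#(B_{j+1}/\m_j)^\times/(q-1)$. It equals $q$ if $j+1<\delta$, and it is at most $q+1$ if $j+1=\delta$. Hence $\pi_\ell^{(j)}\le2(\ell+1)q^{\ell/2}$ for all $j$ and $\ell$.

If an ideal $I\subset B_j$ of finite index is not principal, then $I\cdot(B_j:I)\subset\m_j$. So $(B_j:I)=(\m_j:I)$ is a $B_{j+1}$-module. As $B_j$ is Gorenstein, $I=(B_j:(B_j:I))$ is then a $B_{j+1}$-submodule of $\m_j\simeq B_{j+1}$. Thus
\[
a_\ell^{(j)}\le\pi_\ell^{(j)}+a_{\ell-1}^{(j+1)},
\]
and the lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pointwise}]
Insert the two lemmas into \eqref{half}. At a double point we get the bound $(\delta+1)^{O(1)}$. At a point of multiplicity at least three we have $\delta\ge3$, and we get $(\delta+1)^{O(1)}f_z^{1/2}/q_z$. There are at most $n$ singular closed points over each prime, so the factors $(\delta+1)^{O(1)}$ have product at most $\tau(\ind P)^{O(1)}$.
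\end{proof}

\subsection{The average}

\begin{proof}[Proof of Theorem \ref{main}]
Sort the polynomials according to $f=\ind_3(P)$, which is $O(N)$. By Propositions \ref{pointwise} and \ref{triple}, the sum in the theorem is
\[
\ll N^\eps\sum_{f\ll N}\frac{f^{\kappa/2}}{\rad(f)^\kappa}\cdot\frac{N}{f^{\kappa/2}}
\le N^{1+\eps}\sum_{f\ll N}\frac1{\rad(f)} .
\]
The last sum is $O(N^\eps)$, because
\[
\sum_{f\ge1}\frac1{f^\eps\rad(f)}=\prod_p\Big(1+\frac1{p(p^\eps-1)}\Big)<\infty.\qedhere
\]
\end{proof}

\subsection{Failure of the individual bound}

\begin{proposition}\label{failure}
Let $n\ge3$. For arbitrarily large $H$ there are $P\in\PP(H)$ and $t\in[0,1]$ with
\[
|\zeta_P(\tfrac12+it)|\gg H^{\frac n2-1}.
\]
\end{proposition}

\begin{proof}
Fix an irreducible monic $P_0$ of degree $n$, and a closed interval $\mathcal I\subset[0,1]$ of positive length on which $\zeta_{P_0}(\frac12+it)$ does not vanish. For a large prime $p$, the polynomial $P(x)=p^nP_0(x/p)$ lies in $\PP(H)$ with $H\asymp p$. We have $\zeta_P=\zeta_{P_0}J_z$, where $z=(p,x)$.

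The ideals $(p^n,x-pa)$, with $a$ running modulo $p^{n-1}$, are distinct and contain $P$. So $a_n\ge p^{n-1}$, while $a_\ell\ll p^{n-2}$ for $\ell<n$ by Lemma \ref{general}. Hence $b_n\gg p^{n-1}$.

The number $b_np^{-n/2}$ is a Fourier coefficient of the function $t\mapsto J_z(\frac12+it)$, which has period $2\pi/\log p$. For large $p$ the interval $\mathcal I$ contains a full period. It therefore contains a $t$ with $|J_z(\frac12+it)|\gg p^{n/2-1}$.
\end{proof}

\section{An application: the mean value of $\zeta_P$}\label{sec:mean}

\subsection{The local average}

Write $\zeta_P(s)=\sum_mr_P(m)m^{-s}$. The number $r_P(m)$ of ideals of index $m$ makes sense for every monic $P$ of degree $n$. It depends only on $P$ modulo $m$, and it is $O(m^n)$, being at most the number of subgroups of index $m$ in $\Z^n$. Let $r(m)$ be its average over $P$ modulo $m$. The following is a routine computation with cyclic vectors, for which I claim no novelty.

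\begin{lemma}\label{localmean}
For $\Re s$ large, $\sum_mr(m)m^{-s}=\zeta(s)\zeta(2s)\cdots\zeta(ns)$.
\end{lemma}

\begin{proof}
The function $r$ is multiplicative, so we work over $\Z_p$. For a matrix $X$ and a vector $v$, put $\Delta(X,v)=\det(v,Xv,\dots,X^{n-1}v)$, and let
\[
Z_n(s)=\int_{\Mat_n(\Z_p)\times\Z_p^n}|\Delta(X,v)|^{s-1}\,dX\,dv .
\]
Let $X_P$ be the companion matrix of $P$. The map $(g,P)\mapsto(gX_Pg^{-1},ge_1)$ is an isomorphism, over $\Z$, from $\GL_n\times\mathbb A^n$ onto the open set $\Delta\ne0$. Under it $\Delta=\det g$. Its Jacobian is a unit, and equivariance then shows that $dX\,dv=|\det g|\,d^\times g\,dP$, where $\GL_n(\Z_p)$ has volume $\prod_{j=1}^n(1-p^{-j})$.

The pair $(X,v)$ is integral exactly when $g^{-1}\Z_p^n$ is a fractional ideal containing $\Z_p[x]/(P)$. The index of this inclusion is $|\det g|^{-1}$. By the duality of \S\ref{ss:duality}, such fractional ideals correspond to ideals of the same index. Therefore
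\[
Z_n(s)=\prod_{j=1}^n(1-p^{-j})\cdot\sum_{k\ge0}r(p^k)p^{-ks}.
\]

On the other hand, write $v=p^kv_0$ with $v_0$ primitive, and move $v_0$ to $e_1$. If $X=\left(\begin{smallmatrix}*&*\\v'&X'\end{smallmatrix}\right)$, then $\Delta(X,e_1)=\Delta(X',v')$. This gives
\[
Z_n(s)=\frac{1-p^{-n}}{1-p^{-ns}}\,Z_{n-1}(s),\qquad Z_0(s)=1,
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{mean}}

The first part follows from Theorem \ref{main}, H\"older's inequality and \eqref{LH}, since $|\Disc K_P|\ll H^{n(n-1)}$.

For the second part, fix $s\ne1$ with $\sigma=\Re s>\frac12$, and allow the implied constants to depend on $s$. Put
\[
\phi(w)=e^{w^2}\,\frac{s+w-1}{s-1},\qquad V(y)=\frac1{2\pi i}\int_{(1)}\phi(w)\,y^{-w}\,\frac{dw}w .
\]
Then $V(y)\ll_A(1+y)^{-A}$ for every $A$. We have $\phi(0)=1$, and $\phi$ vanishes at the pole of $\zeta_P(s+w)$. Shifting the contour gives, for $Y\ge1$,
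\[
\sum_m\frac{r_P(m)}{m^s}V\Big(\frac mY\Big)=\zeta_P(s)+\frac1{2\pi i}\int_{(\frac12-\sigma)}\zeta_P(s+w)\,\phi(w)\,Y^w\,\frac{dw}w .
\]
By the first part, the average of the last term over $\PP(H)$ is $O(H^\eps Y^{\frac12-\sigma})$.

Each coefficient of $P$ runs over at least $H$ consecutive integers, and the reducible polynomials form a proportion $O(H^{-1})$. So the average of $r_P(m)$ over $\PP(H)$ is $r(m)+O(m^{n+1}/H)$. The average of the left hand side is thus
\[
\sum_m\frac{r(m)}{m^s}V\Big(\frac mY\Big)+O\Big(\frac{Y^{n+2}}H\Big).
\]
By Lemma \ref{localmean}, and a shift of contour to $\Re w=\frac12(\frac12-\sigma)$, this sum over $m$ equals
\[
\zeta(s)\zeta(2s)\cdots\zeta(ns)+O\big(Y^{\frac12(\frac12-\sigma)}\big).
\]
Taking $Y=H^{1/(2n+4)}$ and $\eps$ small completes the proof. \qed

\begin{remark}
As a check, let $n=2$. The lemma then says that Zagier's $L$-series $\zeta_P/\zeta$ has mean value $\zeta(2s)$ for $\Re s$ large. This agrees with the fact that, on average over discriminants, only the terms indexed by squares survive. In every degree the factor $\zeta(2s)$ has a pole at $s=\frac12$, so the formula in the second part of Theorem \ref{mean} cannot hold on a larger half-plane.
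\end{remark}

\begin{thebibliography}{BSW22b}

\bibitem[AC81]{AC}
E.~Arbarello and M.~Cornalba.
\newblock Su una congettura di Petri.
\newblock {\em Comment. Math. Helv.}, 56:1--38, 1981.

\bibitem[AGH+22]{AGH}
T.~C. Anderson, A.~Gafni, K.~Hughes, R.~J. Lemke Oliver, D.~Lowry-Duda, F.~Thorne, J.~Wang, and R.~Zhang.
\newblock Improved bounds on number fields of small degree.
\newblock arXiv:2204.01651.

\bibitem[Alt15]{Altug}
S.~A. Altu\u{g}.
\newblock Beyond endoscopy via the trace formula: 1. Poisson summation and isolation of special representations.
\newblock {\em Compos. Math.}, 151:1791--1820, 2015.

\bibitem[Art17]{Arthur}
J.~Arthur.
\newblock Problems beyond endoscopy.
\newblock In {\em Representation theory, number theory, and invariant theory}, Progr. Math. 323. Birkh\"auser, 2017.

\bibitem[Bas63]{Bass}
H.~Bass.
\newblock On the ubiquity of Gorenstein rings.
\newblock {\em Math. Z.}, 82:8--28, 1963.

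\bibitem[BSW22a]{BSW1}
M.~Bhargava, A.~Shankar, and X.~Wang.
\newblock Squarefree values of polynomial discriminants I.
\newblock {\em Invent. Math.}, 228:1037--1073, 2022.

\bibitem[BSW22b]{BSW2}
M.~Bhargava, A.~Shankar, and X.~Wang.
\newblock An improvement on Schmidt's bound on the number of number fields of bounded discriminant and small degree.
\newblock arXiv:2204.01331.

\bibitem[Cas59]{Cassels}
J.~W.~S. Cassels.
\newblock {\em An introduction to the geometry of numbers}.
\newblock Springer, 1959.

\bibitem[ERH26a]{ERH1}
An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions.
\newblock Preprint, arXiv:2612.21460.

\bibitem[ERH26b]{ERH2}
Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications.
\newblock Preprint, arXiv:2612.28560.

\bibitem[Gal73]{Galkin}
V.~M. Galkin.
\newblock Zeta-functions of certain one-dimensional rings.
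\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 37:3--19, 1973.

\bibitem[GS00]{GS}
G.~van der Geer and R.~Schoof.
\newblock Effectivity of Arakelov divisors and the theta divisor of a number field.
\newblock {\em Selecta Math. (N.S.)}, 6:377--398, 2000.

\bibitem[Gro01]{Groenewegen}
R.~P. Groenewegen.
\newblock An arithmetic analogue of Clifford's theorem.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 13:143--156, 2001.

\bibitem[JZ87]{JZ}
H.~Jacquet and D.~Zagier.
\newblock Eisenstein series and the Selberg trace formula. II.
\newblock {\em Trans. Amer. Math. Soc.}, 300:1--48, 1987.

\bibitem[Lus55]{Lustig}
G.~Lustig.
\newblock \"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit.
\newblock {\em Math. Nachr.}, 14:309--330, 1955.

\bibitem[Nor55]{Northcott}
D.~G. Northcott.
\newblock The neighbourhoods of a local ring.
\newblock {\em J. London Math. Soc.}, 30:360--375, 1955.

\bibitem[SY13]{SY}
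K.~Soundararajan and M.~P. Young.
\newblock The prime geodesic theorem.
\newblock {\em J. Reine Angew. Math.}, 676:105--120, 2013.

\bibitem[Yun13]{Yun}
Z.~Yun.
\newblock Orbital integrals and Dedekind zeta functions.
\newblock In {\em The legacy of Srinivasa Ramanujan}, Ramanujan Math. Soc. Lect. Notes Ser. 20, pages 399--420, 2013.

\bibitem[Zag77]{Zagier}
D.~Zagier.
\newblock Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields.
\newblock In {\em Modular functions of one variable VI}, Lecture Notes in Math. 627, pages 105--169. Springer, 1977.

\bibitem[Zar82]{Zariski}
O.~Zariski.
\newblock Dimension-theoretic characterization of maximal irreducible algebraic systems of plane nodal curves of a given order $n$ and with a given number $d$ of nodes.
\newblock {\em Amer. J. Math.}, 104:209--226, 1982.

\end{thebibliography}

\end{document}
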